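\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\def\eps{\varepsilon}
\def\RR{\mathbb{R}}
\def\dd{\mathsf{d}}
\def\NN{\mathbf{N}}
\def\nn{\mathbf{n}}
\def\one{\mathbf{1}}
\def\ov{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{The Phase Diagram of a Crowded Transport Model\\ in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper treats the small diffusion limit of a stationary drift-diffusion equation with size exclusion and in- and outflow boundaries. Burger and Pietschmann proved that three phases occur on an interval, for part of the range of the boundary rates. We establish these phases in every dimension and on their whole range, for incompressible velocity fields that may have vortices and stagnant regions, with matching upper and lower bounds on the rate of convergence. We then study the remaining line, where low and high density coexist. If all streamlines cross the domain, the limit has a single shock. Its shape solves a quasilinear double obstacle problem, and it is equidistant from entrance and exit in a distance induced by the flow. We also locate the shock for a class of potential flows with obstacles, and show that on this line the limit need not exist for a bounded velocity field.
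\end{abstract}

\section{Introduction}

Pedestrians in a corridor, motor proteins on a filament and ions in a pore all slow down where they are crowded. If such particles are supplied on a part $\Gamma$ of the boundary of a domain $\Omega\subset\RR^n$ and removed on another part $\Sigma$, their bulk density can depend discontinuously on the two rates. Burger and Pietschmann \cite{BP} derived a continuum model for this situation from an exclusion process. Its stationary states solve
\begin{equation}\label{eq:pde}
\nabla\cdot j=0,\qquad j=-\eps\nabla\rho+f(\rho)u,\qquad f(\rho)=\rho(1-\rho),
\end{equation}
with a given velocity field $u$ and the boundary conditions
\begin{equation}\label{eq:bc}
-j\cdot\nn=\alpha(1-\rho)\ \text{ on }\Gamma,\qquad j\cdot\nn=\beta\rho\ \text{ on }\Sigma,\qquad j\cdot\nn=0\ \text{ elsewhere}.
\end{equation}
The lattice model (cf.\ \cite{DEHP,PS,Wood}) suggests that $\rho$ tends to one of the constants $\alpha$, $1-\beta$, $\frac12$ as $\eps\to0$. For $\Omega=(0,1)$ and $u\equiv1$ this is proved in \cite[Section 4.1]{BP} in two regimes. If $\min\{\alpha,\beta\}\ge\frac12$, then $\int(\rho-\frac12)^2=O(\eps)$. If $\max\{\alpha,\beta\}<\frac12$ and $\alpha\ne\beta$, the $L^1$ distance to $\alpha$ or $1-\beta$ is $O(\eps)$. In two dimensions the phases were explored numerically.

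Iuorio, Jankowiak, Szmolyan and Wolfram \cite{IJSW1,IJSW2} later described the profiles in corridors of variable width, after replacing \eqref{eq:pde} by a one-dimensional area averaged equation. The closest multidimensional result we know is due to Bahadoran \cite{Bah}. He obtains the phase diagram, without rates, for particle systems and inviscid conservation laws with a spatially homogeneous flux in a perturbed slab. It excludes the coexistence line $\alpha=\beta<\frac12$, where the inviscid problem has a continuum of stationary shocks. On an interval it is well known that viscosity selects the midpoint through exponentially small terms (cf.\ \cite{KK,BePo}); see \cite{GK} for an asymptotic and numerical study in a flat strip. We are not aware of a selection result for curved streamlines.

Here we treat \eqref{eq:pde}--\eqref{eq:bc} for incompressible $u$ in any dimension. Theorems \ref{thm:LD} and \ref{thm:MC} give the limit and the exact order of convergence in $L^1$ and $L^2$ for all rates off the coexistence line. Their hypotheses on $\Omega$ and $u$ are weaker than those of the existence theorem for the incompressible case in \cite{BP}. On the coexistence line a whole hypersurface has to be found. Theorem \ref{thm:shape} shows that diffusion across streamlines forces it to solve an obstacle problem. Theorem \ref{thm:channel} identifies the solution which is selected when $u$ is $C^1$ and all streamlines lead from $\Gamma$ to $\Sigma$, and Theorem \ref{thm:potential} covers potential flows that may have stagnation points. Some hypothesis of this kind is needed: by Theorem \ref{thm:counter}, the assumptions that give the three phases do not give convergence on the coexistence line.

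Section \ref{sec:model} fixes the assumptions and the geometric notation. Section \ref{sec:basic} contains well-posedness and a dissipation estimate. The limit $\eps\to0$ is carried out in Section \ref{sec:asym}, and Section \ref{sec:examples} is devoted to planar examples, including the counterexample.

\section{Modelling}\label{sec:model}

Integrals without a specified domain are over $\Omega$, and boundary integrals are taken with respect to the surface measure $\sigma$. Positive constants $c,C$ do not depend on $\eps$, and $A\asymp B$ means $cB\le A\le CB$.

\subsection{Velocity Field and Boundary Conditions}

\begin{assumption}\label{ass}
(H1) $\Omega\subset\RR^n$, $n\ge1$, is a bounded connected Lipschitz domain, and $\Gamma,\Sigma$ are disjoint nonempty relatively open subsets of $\partial\Omega$.

(H2) $0<\alpha\le1$ and $0<\beta\le1$.

(H3) $u\in L^2(\Omega)^n$ and $\int u\cdot\nabla\varphi=\int_\Sigma\varphi-\int_\Gamma\varphi$ for all $\varphi\in H^1(\Omega)$.

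(H4) There are $\ell>0$ and Lipschitz functions $\theta_\Gamma,\theta_\Sigma:\ov\Omega\to[0,\ell]$, vanishing on $\Gamma$ and $\Sigma$ respectively, such that $\Omega_\Gamma=\{\theta_\Gamma<\ell\}$ and $\Omega_\Sigma=\{\theta_\Sigma<\ell\}$ are disjoint, $u\cdot\nabla\theta_\Gamma\ge1$ a.e.\ in $\Omega_\Gamma$, and $-u\cdot\nabla\theta_\Sigma\ge1$ a.e.\ in $\Omega_\Sigma$.
\end{assumption}

Condition (H3) is the weak form of $\nabla\cdot u=0$ with $u\cdot\nn=-1$ on $\Gamma$, $u\cdot\nn=1$ on $\Sigma$ and $u\cdot\nn=0$ elsewhere. This is assumed in \cite{BP} together with $\partial\Omega\in C^2$ and $u\in W^{1,\infty}$. In that setting (H4) is automatic. Indeed, $u\cdot\nn$ is continuous, so $\Gamma$ and $\Sigma$ are unions of boundary components, and one can take $\theta_\Gamma=\min\{2\operatorname{dist}(\cdot,\Gamma),\ell\}$ with $\ell$ small, and likewise $\theta_\Sigma$. Assumption \ref{ass} also admits corridors with corners.

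From (H3) we get $\sigma(\Gamma)=\sigma(\Sigma)=:m$. Inserting $\min\{\theta_\Gamma,s\}$ and $\min\{\theta_\Sigma,s\}$ gives
\begin{equation}\label{eq:vol}
|\{\theta_\Gamma<s\}|\le ms,\qquad |\{\theta_\Sigma<s\}|\le ms\qquad(0<s\le\ell).
\end{equation}
A solution of \eqref{eq:pde}--\eqref{eq:bc} is a function $\rho\in H^1(\Omega)\cap L^\infty(\Omega)$ with
\begin{equation}\label{eq:weak}
\eps\int\nabla\rho\cdot\nabla\varphi-\int f(\rho)u\cdot\nabla\varphi-\alpha\int_\Gamma(1-\rho)\varphi+\beta\int_\Sigma\rho\varphi=0
\end{equation}
for all $\varphi\in H^1(\Omega)$. Its mean current is $J=\frac\alpha m\int_\Gamma(1-\rho)=\frac\beta m\int_\Sigma\rho$. The problem is invariant under the exchange of particles and holes,
\begin{equation}\label{eq:sym}
(\rho,u,\Gamma,\Sigma,\alpha,\beta)\mapsto(1-\rho,-u,\Sigma,\Gamma,\beta,\alpha).
\end{equation}
We shall use the Friedrichs and trace inequalities
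\begin{equation}\label{eq:FT}
\|z\|_{H^1}^2\le C\Big(\int|\nabla z|^2+\int_\Gamma z^2\Big),\qquad \int_{\partial\Omega}z^2\le C\|z\|_{L^2}\|z\|_{H^1}.
\end{equation}
The first also holds with $\Sigma$ in place of $\Gamma$.

\subsection{Tubes and Channels}

The notions in the rest of this section are needed only on the coexistence line. Whenever we speak of tubes, we assume that $u$ is the restriction of a $C^1$ field on $\RR^n$, with flow $X$, and that $\Gamma$ is a relatively compact open subset of a $C^1$ hypersurface, with Lipschitz or empty relative boundary.

A \emph{tube} is a relatively open set $\mathcal T\subset\ov\Omega$ such that, with $Y=\mathcal T\cap\ov\Gamma$ and some positive $T\in C^1(Y)$,
\[
X:\{(t,y):\ y\in Y,\ 0\le t\le T(y)\}\to\mathcal T
\]
is a $C^1$ diffeomorphism which maps $\{t=T\}$ onto $\mathcal T\cap\ov\Sigma$. If $\partial\Omega\in C^2$, the union of all streamlines from $\Gamma$ to $\Sigma$ is a tube by transversality, and $Y$ has full measure in $\Gamma$ since $|\Omega|<\infty$. We call $\Omega$ a \emph{channel} if $\ov\Omega$ is a tube. In a channel (H4) holds with $\theta_\Gamma=\min\{t,\ell\}$ and $\theta_\Sigma=\min\{T-t,\ell\}$.

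We regard $t$, $y$ and functions of $y$ as functions on $\mathcal T$, so that $u\cdot\nabla=\partial_t$. By (H3) we have $dx=dt\,d\sigma(y)$, and $y\mapsto X(T(y),y)$ preserves $\sigma$. Let $Dy$ be the differential of the map $x\mapsto y$, and put
\[
G(t,y)=Dy\,Dy^{\top},\qquad b(t,y)=Dy\,\nabla t,\qquad\text{evaluated at }X(t,y).
\]
These are continuous, and $G$ is positive definite on the tangent space of $\Gamma$. As $\partial_tDX=Du\,DX$, they are Lipschitz in $t$, locally uniformly in $y$.

A function $h\in H^1_{\rm loc}(Y)$ with $0\le h\le T$ describes the surface $S_h=\{X(h(y),y):y\in Y\}$. We say that it solves the \emph{obstacle problem} if
\begin{equation}\label{eq:VI}
\int_Y\big(G(h,y)\nabla_\Gamma h-b(h,y)\big)\cdot\nabla_\Gamma(\psi-h)\ge0
\end{equation}
for all $\psi\in H^1_{\rm loc}(Y)$ with $0\le\psi\le T$ and $\psi-h$ compactly supported in $Y$. In a channel $Y=\ov\Gamma$ is compact and the last restriction is void. The vector
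\begin{equation}\label{eq:N}
\NN_h=\nabla t-Dy^\top\nabla_\Gamma h,\qquad\text{evaluated at }X(h(y),y),
\end{equation}
is normal to $S_h$, and $G\nabla_\Gamma h-b=-Dy\,\NN_h$. In particular, a surface orthogonal to the streamlines solves \eqref{eq:VI}.

\subsection{A Distance Induced by the Flow}

For continuous $u$ define
\begin{equation}\label{eq:dist}
\dd(x,x')=\inf_\gamma\frac12\int_0^1\big(|u(\gamma)|\,|\dot\gamma|+u(\gamma)\cdot\dot\gamma\big)\,ds,
\end{equation}
where $\gamma$ runs through the Lipschitz paths from $x$ to $x'$ in $\ov\Omega$. For sets we take the infimum over their points. Up to normalization, $\dd$ is the Freidlin--Wentzell quasipotential of the drift $-u$ (cf.\ \cite{FW}). It is not symmetric, but it obeys the triangle inequality and $0\le\dd(x,x')\le C|x-x'|$.

\begin{lemma}\label{lem:dist}
A function $\omega\in H^1(\Omega)$ satisfies $|\nabla\omega|^2\le u\cdot\nabla\omega$ a.e.\ if and only if it is Lipschitz and $\omega(x')-\omega(x)\le\dd(x,x')$ for all $x,x'\in\ov\Omega$.
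\end{lemma}
\begin{proof}
The inequality says that $\nabla\omega$ lies in the ball with centre $u/2$ and radius $|u|/2$. The support function of this ball is the integrand in \eqref{eq:dist}. For one direction, push a path slightly into $\Omega$ along a smooth field transversal to $\partial\Omega$, mollify $\omega$, and integrate along the path. For the other, use short segments at points where $\omega$ is differentiable.
\end{proof}

\section{Basic Properties}\label{sec:basic}

Let $I$ be the closed interval with endpoints $\alpha$ and $1-\beta$. We first extend the existence theorem and the bounds of \cite{BP} to our setting. The comparison argument is classical, cf.\ \cite{CM}.

\begin{prop}\label{prop:exist}
Let (H1)--(H3) hold. There is exactly one solution $\rho$, and it takes values in $I$. For fixed $\eps$ the map $u\mapsto\rho$ is continuous from $L^2$ to $L^2$.
\end{prop}
\begin{proof}
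{\bf Comparison:} Replace $f$ by any Lipschitz function, and let $\rho_1,\rho_2$ be a sub- and a supersolution of \eqref{eq:weak}. Put $w=(\rho_1-\rho_2)_+$ and $z=\log(1+w/s)$ for $s>0$. Test the difference of the two inequalities with $w/(s(w+s))$. As $z^2\le w^2/(s(w+s))$, we get
\[
\eps\int|\nabla z|^2+\alpha\int_\Gamma z^2\le C\|u\|_{L^2}\|\nabla z\|_{L^2}.
\]
By \eqref{eq:FT}, $z$ stays bounded in $L^2$ as $s\to0$, so $w=0$. This gives uniqueness.

{\bf Existence:} Replace $f(\rho)$ in \eqref{eq:weak} by $\max\{f(\tilde\rho),0\}$ with $\tilde\rho\in L^2(\Omega)$. The Lax--Milgram lemma defines a continuous map $\tilde\rho\mapsto\rho$ of $L^2$ whose range is bounded in $H^1$, and Schauder's theorem gives a fixed point. For a constant $k\in[0,1]$ the left side of \eqref{eq:weak} equals
\[
(1-k)(k-\alpha)\int_\Gamma\varphi+k(k-1+\beta)\int_\Sigma\varphi .
\]
Hence $\min I$ is a subsolution and $\max I$ a supersolution. So the fixed point has values in $I$ and solves \eqref{eq:weak}. Continuity in $u$ follows from the $H^1$ bound and uniqueness.
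\end{proof}

The next identity will be used repeatedly. Let $z\in H^1\cap L^\infty$, let $g$ be a polynomial with $g(0)=0$, and let $H:\RR\to\RR$ and $E:\ov\Omega\to\RR$ be Lipschitz. Put
\[
Q(z)=\int_0^zgH',\qquad q(z)=g(z)H(z)-Q(z)=\int_0^zg'H .
\]
Then (H3) with $\varphi=Q(z)E$ yields
\begin{equation}\label{eq:chain}
-\int g(z)\,u\cdot\nabla(H(z)E)=-\int q(z)\,u\cdot\nabla E+\int_\Gamma Q(z)E-\int_\Sigma Q(z)E .
\end{equation}

\begin{lemma}\label{lem:diss}
Let (H1)--(H3) hold and $\alpha+\beta>1$. For every nondecreasing Lipschitz function $H$,
\[
\eps\int H'(\rho)|\nabla\rho|^2\le m\int_IH'(k)\,(J-f(k))\,dk .
\]
In particular $J\ge\max_If$.
\end{lemma}
\begin{proof}
We may assume $H(\rho)=\int_IH'(k)\one_{\{\rho>k\}}dk$. Test \eqref{eq:weak} with $H(\rho)$ and use \eqref{eq:chain} with $E=1$. The left side of the claim then equals
\[
\int_IH'(k)\Big[\int_{\Gamma\cap\{\rho>k\}}\big(\alpha(1-\rho)-f(k)\big)+\int_{\Sigma\cap\{\rho>k\}}\big(f(k)-\beta\rho\big)\Big]dk .
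\]
For $1-\beta\le k\le\alpha$ the integral over $\Sigma$ is nonpositive, and $\alpha(1-\rho)\ge f(k)$ on $\Gamma\cap\{\rho\le k\}$. So the bracket is at most $m(J-f(k))$.
\end{proof}

\section{Asymptotic Flow Characteristics}\label{sec:asym}

Throughout this section $\eps$ is sufficiently small. The rates fall into four classes:
\begin{itemize}
\item the \emph{influx-limited} phase $\alpha<\min\{\beta,\frac12\}$,
\item the \emph{outflux-limited} phase $\beta<\min\{\alpha,\frac12\}$,
\item the \emph{maximal current} phase $\min\{\alpha,\beta\}\ge\frac12$,
\item the \emph{coexistence line} $\alpha=\beta<\frac12$.
\end{itemize}
If $\alpha+\beta=1$, then $\rho\equiv\alpha$ by Proposition \ref{prop:exist}, so we leave this case aside.

\subsection{The Three Phases in Arbitrary Dimension}

In the next two theorems the constants depend on $u$ only through $\theta_\Gamma$ and $\theta_\Sigma$. The weights in the proofs are constant outside $\Omega_\Gamma\cup\Omega_\Sigma$, which is why vortices and stagnant regions play no role.

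\begin{thm}[Influx- and Outflux-Limited Phases]\label{thm:LD}
Let (H1)--(H4) hold and $\alpha+\beta\ne1$. If $\alpha<\min\{\beta,\frac12\}$, then
\[
\int|\rho-\alpha|\asymp\eps,\qquad\int|\rho-\alpha|^2\asymp\eps,\qquad|J-f(\alpha)|\le Ce^{-c/\eps}.
\]
If $\beta<\min\{\alpha,\frac12\}$, the same estimates hold with $1-\beta$ in place of $\alpha$.
\end{thm}
\begin{proof}
By \eqref{eq:sym} it suffices to treat the first case. Put $v=|\rho-\alpha|$ and $v_*=|1-\alpha-\beta|$. As $\rho-\alpha$ has a fixed sign, $0\le v\le v_*$ and
\begin{equation}\label{eq:LD}
\eps\int\nabla v\cdot\nabla\varphi-\int g(v)u\cdot\nabla\varphi+\alpha\int_\Gamma v\varphi+\int_\Sigma(\beta v-\alpha v_*)\varphi=0 .
\end{equation}
Here $g(v)=v(1-\alpha-\rho)$ is a polynomial in $v$ with $g'(0)>0$ and $g(v)\ge\min\{1-2\alpha,\beta-\alpha\}\,v$ on $[0,v_*]$.

{\bf Upper bounds:} Let $H(v)=v/(v+s)$. As $s\to0$, the function $q$ in \eqref{eq:chain} tends to $g$ uniformly. Since $g'>0$ near zero, we can fix $s>0$ such that $q(v)\ge cv^2$ on $[0,v_*]$. Test \eqref{eq:LD} with $H(v)E$, where $E=e^{2\lambda\theta_\Sigma/\eps}$. Using $Q\ge0$, (H4) and $E=1$ on $\Sigma$, we find
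\[
\eps\int|\nabla v|^2E+\frac\lambda\eps\int_{\Omega_\Sigma}v^2E+\int_\Gamma v^2E\le C+C\lambda\int_{\Omega_\Sigma}v|\nabla v|E ,
\]
with $C$ independent of $\lambda$. For a small fixed $\lambda>0$ the last term is absorbed by Young's inequality. Thus $z=v\sqrt E$ satisfies
\[
\int_{\Omega_\Sigma}z^2\le C\eps,\qquad\eps\int|\nabla z|^2+\int_\Gamma z^2\le C,
\]
and $\int z^2\le C/\eps$ by \eqref{eq:FT}. Outside $\Omega_\Sigma$ we have $v=ze^{-\lambda\ell/\eps}$. Hence $\int_{\Omega\setminus\Omega_\Sigma}v$ and $m|J-f(\alpha)|=\alpha\int_\Gamma v$ are exponentially small. By the Cauchy--Schwarz inequality and \eqref{eq:vol},
\[
\Big(\int_{\Omega_\Sigma}v\Big)^2\le C\eps\int_{\Omega_\Sigma}E^{-1}\le C\eps^2 .
\]
So $\int v^2\le\int v\le C\eps$.

{\bf Lower bound:} The choice $\varphi=1$ shows $\beta\int_\Sigma v\to\alpha v_*m>0$. As $\|v\|_{H^1}^2\le C/\eps$, the trace inequality gives $\int v^2\ge c\eps$.
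\end{proof}

\begin{thm}[Maximal Current Phase]\label{thm:MC}
Let (H1)--(H4) hold, $\min\{\alpha,\beta\}\ge\frac12$ and $\alpha+\beta\ne1$. Then
\[
\int\Big|\rho-\frac12\Big|\asymp\eps\log\frac1\eps,\qquad\int\Big|\rho-\frac12\Big|^2\asymp\eps,\qquad J-\frac14\asymp\eps^2 .
\]
\end{thm}
\begin{proof}
The function $w=\rho-\frac12$ satisfies
\begin{equation}\label{eq:MC}
\eps\int\nabla w\cdot\nabla\varphi+\int w^2u\cdot\nabla\varphi+\int_\Gamma\Big(\alpha w-\frac{2\alpha-1}4\Big)\varphi+\int_\Sigma\Big(\beta w+\frac{2\beta-1}4\Big)\varphi=0 .
\end{equation}

{\bf Upper bounds:} For $\eps\le s\le\ell$ put $r=\eps+\min\{\theta_\Gamma,s\}$ and test with $w_+r^4$. In \eqref{eq:chain} we have $g(w)=-w^2$, $Q=-\frac13w_+^3$ and $q=-\frac23w_+^3$. All terms on $\Gamma$ are $O(\eps^4)$, so
\[
\eps\int|\nabla w_+|^2r^4+\frac83\int_{\{\theta_\Gamma<s\}}(w_+r)^3+\beta\int_\Sigma w_+^2r^4\le C\eps^4+C\eps\int_{\{\theta_\Gamma<s\}}w_+|\nabla w_+|r^3 .
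\]
By Young's inequality, $C\eps w_+|\nabla w_+|r^3\le\frac\eps2|\nabla w_+|^2r^4+(w_+r)^3+C'\eps^3$. With \eqref{eq:vol} we obtain
\begin{equation}\label{eq:MC2}
\eps\int|\nabla w_+|^2r^4+\int_{\{\theta_\Gamma<s\}}(w_+r)^3+\int_\Sigma w_+^2r^4\le C\eps^3s .
\end{equation}
H\"older's inequality and \eqref{eq:vol} now give
\[
\int_{\{s/2\le\theta_\Gamma<s\}}w_+\le C\eps,\qquad\int_{\{s/2\le\theta_\Gamma<s\}}w_+^2\le C\eps^2/s .
\]
For $s=\ell$, \eqref{eq:MC2} and \eqref{eq:FT} give $\|w_+r^2\|_{H^1}\le C\eps$, and therefore
\begin{equation}\label{eq:MC3}
\int_{\{\theta_\Gamma\ge\ell/2\}}\big(w_+^2+|\nabla w_+|^2\big)\le C\eps^2,\qquad\int_\Sigma w_+^2\le C\eps^3 .
\end{equation}
Summing over $s=2^{-i}\ell\ge\eps$ and using $|\{\theta_\Gamma<\eps\}|\le m\eps$, we get $\int w_+\le C\eps\log(1/\eps)$ and $\int w_+^2\le C\eps$. By \eqref{eq:sym}, all these estimates hold for $w_-$ with $\Gamma$ and $\Sigma$ exchanged.

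Next take $\varphi=(2\theta_\Gamma/\ell-1)_+$ in \eqref{eq:MC}. Its gradient vanishes outside $\{\ell/2\le\theta_\Gamma<\ell\}$, and on this set $\theta_\Sigma=\ell$. So \eqref{eq:MC3} and its counterpart for $w_-$ yield
\[
m\Big(J-\frac14\Big)\le\eps\int|\nabla w||\nabla\varphi|\le C\eps^2 .
\]

{\bf Lower bounds:} By Lemma \ref{lem:diss}, $J\ge\frac14$. By \eqref{eq:sym} we may assume $\alpha>\frac12$. The mean of $w$ over $\Gamma$ is $\frac12-J/\alpha$, which has a positive limit. So for some fixed $k_0>0$ we have $w\ge2k_0$ on a part of $\Gamma$ of measure at least $c$. For $0<k\le k_0$ put $z_k=\min\{(w-k)_+/k,1\}$. Then, by Lemma \ref{lem:diss},
\begin{equation}\label{eq:MC4}
\int_\Gamma z_k^2\ge c,\qquad\int|\nabla z_k|^2\le C\,\frac{J-\frac14+k^2}{\eps k}.
\end{equation}
For $k\ge\eps$ this gives $\|z_k\|_{H^1}^2\le Ck/\eps$, and the trace inequality implies $|\{w>k\}|\ge\int z_k^2\ge c\eps/k$. Both lower bounds on $w$ follow by integration over $k\in[\eps,k_0]$.

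Finally let $k=\tau\eps$. From \eqref{eq:FT}, \eqref{eq:MC3} and \eqref{eq:MC4},
\[
c\le\int|\nabla z_k|^2+\int_\Sigma z_k^2\le C\Big(\frac{J-\frac14}{\tau\eps^2}+\tau+\frac\eps{\tau^2}\Big).
\]
A small fixed $\tau$ gives $J-\frac14\ge c\eps^2$.
\end{proof}

\subsection{The Shape of the Shock on the Coexistence Line}

From now on $\alpha=\beta<\frac12$. We rescale by
\[
v=\frac{\rho-\alpha}{1-2\alpha}\in[0,1],\qquad\nu=\frac\eps{1-2\alpha},\qquad\kappa=\frac\alpha{1-2\alpha},
\]
which turns \eqref{eq:weak} into
\begin{equation}\label{eq:co}
\nu\int\nabla v\cdot\nabla\varphi-\int f(v)u\cdot\nabla\varphi+\kappa\int_\Gamma v\varphi-\kappa\int_\Sigma(1-v)\varphi=0 .
\end{equation}
The symmetry \eqref{eq:sym} exchanges $v$ and $1-v$. Taking $\varphi=1$ gives the balance
\begin{equation}\label{eq:Lambda}
\Lambda:=\int_\Gamma v=\int_\Sigma(1-v)=\frac{m\,(f(\alpha)-J)}{\alpha(1-2\alpha)} .
\end{equation}
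Fix any $M\ge1$, on which constants may depend, and set
\[
\delta=\nu^{M+1},\qquad\mu=\frac{f(v)+\delta}\nu,\qquad W=\frac{|\nabla v|^2}\mu,\qquad H(v)=\int_0^v\frac{dk}{f(k)+\delta}.
\]
Then $|\nabla v|=\sqrt{\mu W}$ and $0\le H\le L:=H(1)\le C\log(1/\nu)$. For $g=f$, the function $Q$ in \eqref{eq:chain} is $Q=v-\delta H\in[0,v]$. Testing \eqref{eq:co} with $H(v)\zeta$ for a Lipschitz function $\zeta$ gives
\begin{equation}\label{eq:ent}
\begin{split}
\int W\zeta={}&\int\big(f(v)H-Q\big)u\cdot\nabla\zeta-\nu\int H\nabla v\cdot\nabla\zeta\\
&+\int_\Sigma\big(Q+\kappa(1-v)H\big)\zeta-\int_\Gamma\big(Q+\kappa vH\big)\zeta .
\end{split}
\end{equation}

\begin{lemma}\label{lem:apriori}
Under (H1)--(H4) we have $\int W\le C$ and $\Lambda\le C\nu$. In particular $0\le f(\alpha)-J\le C\eps$.
\end{lemma}
\begin{proof}
Taking $\zeta=1$ in \eqref{eq:ent} gives $\int W\le m+\kappa L\Lambda$. Taking $\varphi=\theta_\Gamma/\nu$ in \eqref{eq:co} gives
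\[
\frac{\kappa\ell\Lambda}\nu+\int_{\Omega_\Gamma}(\mu-\nu^M)\le C\int_{\Omega_\Gamma}\sqrt{\mu W}\le\int_{\Omega_\Gamma}\mu+C\int W .
\]
Thus $\Lambda\le C\nu(1+L\Lambda)$. The claims follow because $\nu L\to0$.
\end{proof}

We can now pass to the limit in any tube, whatever the flow does outside it. The lower bound in the last step is in the spirit of Modica's argument for phase transitions \cite{Mod}.

\begin{thm}[Shape of the Shock]\label{thm:shape}
Let (H1)--(H4) hold, let $\alpha=\beta<\frac12$ and let $\mathcal T$ be a tube. Every sequence $\eps\to0$ has a subsequence along which $v\to\one_{\{t>h(y)\}}$ in $L^1(\mathcal T)$, where $h$ solves the obstacle problem \eqref{eq:VI}.
\end{thm}
\begin{proof}
{\bf Compactness:} Let $0\le\eta\in C^1_c(Y)$, and let $\psi\in C^1(Y)$ with $0\le\psi\le T$. Test \eqref{eq:co} with $\eta^2(t-\psi)/\nu$. This function is nonpositive on $\Gamma$ and nonnegative on $\Sigma$, so
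\begin{equation}\label{eq:key}
\int\eta^2\mu\le\int\nabla v\cdot\nabla\big(\eta^2(t-\psi)\big)+C\nu^M .
\end{equation}
The right side is at most $C\int\eta\sqrt{\mu W}+C$. By Lemma \ref{lem:apriori},
\begin{equation}\label{eq:mu}
\int\eta^2\mu+\int\eta|\nabla v|\le C(\eta).
\end{equation}
So a subsequence of $v$ converges in $L^1(\mathcal T)$. Its limit $\chi$ has values in $\{0,1\}$ because $f(v)\le\nu\mu$.

Take $\zeta\in C^1_c(\mathcal T)$ in \eqref{eq:ent} and insert $Q=v-\delta H$. All terms containing $H$ are $O(\nu L)$, and $\Lambda\to0$. Hence $\int W\zeta\to\int_\Sigma\zeta-\int\chi\,\partial_t\zeta$. As $W\ge0$, the function $\chi$ is nondecreasing in $t$. Thus $\chi=\one_{\{t>h(y)\}}$ for some measurable $h$ with $0\le h\le T$, and by density
\begin{equation}\label{eq:Wlim}
\int W\zeta\to\int_Y\zeta(h(y),y)\qquad\text{for all }\zeta\in C_c(\mathcal T).
\end{equation}

{\bf The limit of $\nabla v$:} For continuous vector fields $\xi$ supported in a fixed compact subset of $\mathcal T$, \eqref{eq:mu} gives $|\int\nabla v\cdot\xi|^2\le C\int W|\xi|^2$. By \eqref{eq:Wlim} and the Riesz representation theorem there is $\NN\in L^2_{\rm loc}(Y)^n$ such that, along a further subsequence,
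\begin{equation}\label{eq:gradlim}
\int\nabla v\cdot\xi\to\int_Y\NN(y)\cdot\xi(h(y),y)\qquad\text{for all }\xi\in C_c(\mathcal T)^n.
\end{equation}
For $\xi=\eta u$ the left side is $\int_\Sigma\eta v-\int_\Gamma\eta v$, which tends to $\int_Y\eta$. So $\NN\cdot\partial_tX=1$. Moreover, the functions $h_\nu(y)=\int_0^{T(y)}(1-v)\,dt$ tend to $h$ in $L^1(Y)$, and
\[
\nabla_\Gamma h_\nu=(1-v)|_{t=T}\,\nabla_\Gamma T-\int_0^T(D_yX)^\top\nabla v\,dt .
\]
Integrate against a continuous tangent field of compact support and use \eqref{eq:gradlim} and $\Lambda\to0$. This shows $h\in H^1_{\rm loc}(Y)$ and $(D_yX)^\top\NN=-\nabla_\Gamma h$. The two relations determine $\NN$, and the vector \eqref{eq:N} satisfies them. So $\NN=\NN_h$.

{\bf The variational inequality:} We have $\mu\ge2\nabla v\cdot\xi-W|\xi|^2$ pointwise. For continuous $\xi=\xi(y)$, \eqref{eq:Wlim} and \eqref{eq:gradlim} therefore give
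\[
\liminf\int\eta^2\mu\ge\int_Y\eta^2\big(2\NN\cdot\xi-|\xi|^2\big).
\]
Letting $\xi\to\NN$ in $L^2_{\rm loc}$ and passing to the limit in \eqref{eq:key}, we get
\[
\int_Y\eta^2|\NN|^2\le\int_Y\NN\cdot\Big(\eta^2\big(\nabla t-Dy^\top\nabla_\Gamma\psi\big)+(h-\psi)Dy^\top\nabla_\Gamma\eta^2\Big).
\]
By \eqref{eq:N} this reads $\int_YDy\,\NN\cdot\nabla_\Gamma(\eta^2(h-\psi))\ge0$. Approximating $\psi/T$ by $C^1$ functions with values in $[0,1]$ extends the inequality to $\psi\in H^1_{\rm loc}(Y)$. With $\eta=1$ on the support of $\psi-h$ it is \eqref{eq:VI}.
\end{proof}

\subsection{The Position of the Shock in a Channel}

In this subsection $\Omega$ is a channel, so $\Gamma$ is connected. The obstacle problem can still have many solutions, for instance all cross sections of a straight corridor. We first show that they are strictly ordered, by combining test functions as in \cite{CM} with Moser's iteration.

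We use De Giorgi's theorem in the following form \cite[Chapter 2, Section 6]{LU}. A bounded $H^1$ function $\tilde h$ on an open Euclidean set is locally H\"older continuous if all truncations $w=(\tilde h-k)_\pm$, $k\in\RR$, and all Lipschitz cutoffs $\eta$ satisfy
\begin{equation}\label{eq:DG}
\int\eta^2|\nabla w|^2\le C\int w^2|\nabla\eta|^2+C\int_{\{w>0\}}\eta^2 .
\end{equation}

\begin{lemma}\label{lem:order}
Solutions of \eqref{eq:VI} are continuous on $\ov\Gamma$. Two different solutions satisfy $h_1>h_2$ everywhere on $\ov\Gamma$ or $h_1<h_2$ everywhere on $\ov\Gamma$.
\end{lemma}
\begin{proof}
For $n=1$ there is nothing to prove. In this proof all integrals and gradients are taken on $\Gamma$.

{\bf Continuity:} Let $\tilde h=h/T$, so that $G\nabla h-b=TG\nabla\tilde h+O(1)$. For $k\in[0,1]$, $w=(\tilde h-k)_\pm$ and $\eta\in H^1(\Gamma)$ with $|\eta|\le1$, the function $\psi=h\mp T\eta^2w$ is admissible in \eqref{eq:VI}. Young's inequality gives \eqref{eq:DG}. It extends to all bounded $\eta\in H^1(\Gamma)$ by homogeneity, and to all $k$ because $0\le\tilde h\le1$. As $\eta$ need not vanish on $\partial\Gamma$, the inequality is preserved by a bi-Lipschitz flattening of $\partial\Gamma$ followed by even reflection. Hence $\tilde h\in C^{0,\gamma}(\ov\Gamma)$ for some $\gamma>0$.

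For $0<r\le1$ take a partition $\sum\eta_i^2=1$ with $\sum|\nabla\eta_i|^2\le Cr^{-2}$ and $\eta_i$ supported in a ball $B_r(y_i)$. Sum \eqref{eq:DG} over both signs and over $i$, with $\eta=z\eta_i$ and $k=\tilde h(y_i)$. For bounded $z\in H^1(\Gamma)$ this gives
\begin{equation}\label{eq:form}
\int z^2\big(1+|\nabla h|^2\big)\le Cr^{2\gamma}\int|\nabla z|^2+Cr^{-2}\int z^2 .
\end{equation}

{\bf Ordering:} Suppose that $w=(h_1-h_2)_+$ is not identically zero. For $s,p>0$ let $F(w)=s^{-p-1}-(w+s)^{-p-1}$. For small $\tau>0$ the functions $h_1-\tau F(w)$ and $h_2+\tau F(w)$ lie between $h_1$ and $h_2$, so they are admissible. Add the two inequalities \eqref{eq:VI} and use that $G$ and $b$ are Lipschitz in $t$. This gives
\[
\int F'(w)|\nabla w|^2\le C\int F'(w)\,w^2\big(1+|\nabla h_2|^2\big).
\]
By \eqref{eq:form}, the function $z=(w+s)^{-p/2}$ therefore satisfies
\begin{equation}\label{eq:moser}
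\int|\nabla z|^2\le Cp^2\Big(r^{2\gamma}\int|\nabla z|^2+r^{-2}\int z^2\Big),
\end{equation}
with $C$ independent of $p$, $r$ and $s$.

Let $B\subset\Gamma$ be a set of positive measure on which $w\ge c$. By Poincar\'e's inequality, $\int z^2\le C\int|\nabla z|^2+C\int_Bz^2$. For $r=1$ and a small fixed $p=p_0$, \eqref{eq:moser} thus bounds $\int(w+s)^{-p_0}$ uniformly in $s$. For $p\ge p_0$ choose $r^{2\gamma}=c/p^2$, which gives $\|z\|_{H^1}^2\le Cp^K\int z^2$ with $K=2+2/\gamma$. By Sobolev's inequality, for some fixed $\lambda>1$,
\[
\|(w+s)^{-1}\|_{L^{\lambda p}}\le(Cp^K)^{1/p}\,\|(w+s)^{-1}\|_{L^p}.
\]
Iteration over $p=\lambda^ip_0$ bounds $(w+s)^{-1}$ in $L^\infty$, uniformly in $s$. So $\min w>0$.
\end{proof}

The selection among these solutions is made by the balance \eqref{eq:Lambda}, whose two sides may be exponentially small. Convergence in $L^1$ is too weak to evaluate them, since a thin finger of high density reaching upstream would dominate $\int_\Gamma v$. The next lemma excludes this by an iteration of De Giorgi type.

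\begin{lemma}\label{lem:clear}
Let $h$ be continuous and $v\to\one_{\{t>h\}}$ in $L^1(\Omega)$ along a sequence $\nu\to0$. Then $\int_{\{t<h-\tau\}}v=O(\nu^M)$ along this sequence, for all $\tau>0$ and $M\ge1$.
\end{lemma}
\begin{proof}
Choose $\psi\in C^1(\ov\Gamma)$ and $r_0\in(0,1)$ with $h-\tau\le\psi<h-r_0$. For $0\le r\le r_0$ put
\[
U_r=\{t-\psi<r\},\qquad A(r)=\int_{U_r}\big(v+\sqrt\nu\,\mu\big).
\]
These sets do not meet $\Sigma$, and $A(r_0)\to0$ by the hypothesis and \eqref{eq:mu} with $\eta=1$. It suffices to prove $A(0)\le\nu^M$ for small $\nu$. Suppose that $A(0)>\nu^M$.

{\bf One step:} Let $0\le r<r+3\lambda\le r_0$ and $A=A(r+3\lambda)$. The cutoffs below are functions of $t-\psi$ with gradient $O(1/\lambda)$. First take $\zeta=\eta^2$ in \eqref{eq:ent}, where $\eta=1$ on $U_{r+2\lambda}$ and $\eta=0$ outside $U_{r+3\lambda}$. The term on $\Sigma$ vanishes and the term on $\Gamma$ is nonpositive. Since $|f(v)H-Q|\le\nu L\mu+v$ and $\nu L\le\sqrt\nu$, Young's inequality gives
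\[
\int_{U_{r+2\lambda}}W\le C\lambda^{-2}A .
\]
Next test \eqref{eq:co} with $\omega^2/\nu$, where $\omega=(r+2\lambda-t+\psi)_+$. As $u\cdot\nabla\omega^2=-2\omega$, we get $2\int\omega\mu\le C\int\omega\sqrt{\mu W}+C\nu^M$. Using $\nu^M<A$ and $|\nabla v|\le\mu+W$, we conclude
\[
\int_{U_{r+\lambda}}\big(\mu+|\nabla v|\big)\le C\lambda^{-3}A .
\]
Finally apply the embedding $W^{1,1}(\Omega)\subset L^{1+1/n}(\Omega)$ to $\eta v$, now with $\eta=1$ on $U_r$ and $\eta=0$ outside $U_{r+\lambda}$. Since $v=v^2+f(v)\le v^{1+1/n}+\nu\mu$, this yields
\[
A(r)\le C\lambda^{-6}\big(A^{1/n}+\sqrt\nu\big)A .
\]

{\bf Iteration:} The numbers $A_k=A(2^{-k}r_0)$ thus satisfy $A_{k+1}\le C_164^k(A_k^{1/n}+\sqrt\nu)A_k$. Let $R=64^{n+4M}$, and let $K$ be the least integer with $64^K>\nu^{-1/4}$. For small $\nu$ we have $A_0\le1$ and $C_1(A_0^{1/n}+\nu^{1/4})\le1/R$. By induction $A_k\le A_0R^{-k}$ for $k\le K$. Then $A(0)\le A_K\le\nu^M$, a contradiction.
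\end{proof}

We now compute the exponential order of $\Lambda$. The upper bound is a weighted estimate in the manner of Agmon \cite{Ag}.

\begin{lemma}\label{lem:exp}
In the situation of Lemma \ref{lem:clear} we have $\nu\log\Lambda\to-\dd(\Gamma,S_h)$, and also $\nu\log\Lambda\to-\dd(S_h,\Sigma)$.
\end{lemma}
\begin{proof}
The symmetry \eqref{eq:sym} preserves $\Lambda$, reverses the arguments of $\dd$ and replaces $t$ by $T-t$. So it is enough to prove the first claim. Write $D=\dd(\Gamma,S_h)$.

{\bf Upper bound:} For $0<\tau<1$ let $K=\{t\ge h-\tau\}$ and $\omega=(1-\tau)\,\dd(\cdot,K)$. Then $\omega=0$ on $K\supset\Sigma$. Lemma \ref{lem:dist}, applied to $-\dd(\cdot,K)$, gives $|\nabla\omega|^2\le-(1-\tau)\,u\cdot\nabla\omega$. Test \eqref{eq:co} with $ve^{2\omega/\nu}$. In \eqref{eq:chain} we now have $q=\frac12v^2-\frac23v^3$ and $Q\ge0$. For $z=ve^{\omega/\nu}$ we obtain
\[
\nu\int|\nabla z|^2+\kappa\int_\Gamma z^2+\frac1\nu\int z^2\Big(\tau-\frac43v\Big)(-u\cdot\nabla\omega)\le C .
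\]
The last integrand is negative only on $B=\{v>3\tau/4\}\setminus K$. By Lemma \ref{lem:clear}, $|B|=O(\nu^M)$ for every $M$. The inequalities of H\"older and Sobolev then give
\[
\frac1\nu\int_Bz^2\le\frac C\nu|B|^{1/(n+1)}\|z\|_{H^1}^2=o(\nu)\|z\|_{H^1}^2 ,
\]
which is absorbed by \eqref{eq:FT}. So $\int_\Gamma z^2\le C$, and $\limsup\nu\log\Lambda\le-(1-\tau)\,\dd(\Gamma,K)$. Every point of $K$ is within $O(\tau)$ of $\{t\ge h\}$, and every path from $\Gamma$ to this set meets $S_h$. Hence $\dd(\Gamma,K)\ge D-C\tau$, and we let $\tau\to0$.

{\bf Lower bound:} Put $s=e^{-(D+1)/\nu}$ and $p=\nu\log(v+s)$, which is uniformly bounded. Test \eqref{eq:co} with $\nu\zeta/(v+s)$, where $0\le\zeta\in C^1(\ov\Omega)$. Dropping the term on $\Sigma$, we get
\[
\int\zeta|\nabla p|^2\le\int\zeta\,\frac{f(v)}{v+s}\,u\cdot\nabla p+C\nu\big(1+\|\nabla p\|_{L^2}\big).
\]
Here $\frac{f(v)}{v+s}\nabla p=\nabla p-\nu\nabla P(v)$ with $P(v)=\int_0^v\frac{s+k^2}{(s+k)^2}\,dk\in[0,2]$, and $\int\zeta u\cdot\nabla P(v)$ is bounded by (H3). So the inequality remains true without the factor $f(v)/(v+s)$.

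With $\zeta=1$ we see that $p$ is bounded in $H^1$. By lower semicontinuity, every weak limit point $p_0$ satisfies $|\nabla p_0|^2\le u\cdot\nabla p_0$. It vanishes on $\{t>h\}$ and on $\Sigma$, where $v\to1$, and hence on $S_h$. By Lemma \ref{lem:dist}, $\sup_\Gamma p_0\ge-D$. Along the corresponding subsequence the traces converge in $L^2(\Gamma)$. So for $0<\tau<1$ we have $p>-D-\tau$ on a part of $\Gamma$ of measure at least $c(\tau)$. Therefore $\Lambda+ms\ge c(\tau)e^{-(D+\tau)/\nu}$, which proves $\liminf\nu\log\Lambda\ge-D$.
\end{proof}

\begin{thm}[Coexistence in a Channel]\label{thm:channel}
Let (H1)--(H3) hold, let $\Omega$ be a channel and let $\alpha=\beta<\frac12$. Exactly one solution $h$ of the obstacle problem \eqref{eq:VI} satisfies
\begin{equation}\label{eq:balance}
\dd(\Gamma,S_h)=\dd(S_h,\Sigma)=:D .
\end{equation}
It does not depend on $\alpha$. As $\eps\to0$,
\[
\rho\to\alpha\one_{\{t<h\}}+(1-\alpha)\one_{\{t>h\}}\quad\text{in }L^1(\Omega),\qquad\eps\log\big(f(\alpha)-J\big)\to-(1-2\alpha)D .
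\]
\end{thm}
\begin{proof}
By Theorem \ref{thm:shape} and Lemmas \ref{lem:order} and \ref{lem:exp}, every sequence $\eps\to0$ has a subsequence along which both limits hold, for some solution $h$ of \eqref{eq:VI} and \eqref{eq:balance}. Neither condition involves $\alpha$. It remains to show that they have only one solution.

Otherwise Lemma \ref{lem:order} gives two solutions with $h_1\ge h_2+3\tau$ for some $\tau>0$. Choose $\psi\in C^1(\ov\Gamma)$ with $|\psi-h_2|\le\tau$. For small $\lambda>0$, Lemma \ref{lem:dist} applies to $\lambda(t-\psi)$ and shows $\dd(S_{h_2},S_{h_1})\ge\lambda\tau$. Every path from $\Gamma$ to $S_{h_1}$ meets $S_{h_2}$, and every path from $S_{h_2}$ to $\Sigma$ meets $S_{h_1}$. Thus
\[
\dd(\Gamma,S_{h_1})>\dd(\Gamma,S_{h_2})=\dd(S_{h_2},\Sigma)\ge\dd(S_{h_1},\Sigma),
\]
which contradicts \eqref{eq:balance} for $h_1$.
\end{proof}

\subsection{Potential Flows}

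For $u=\nabla V$ the entropy variable used in \cite{BP} can replace the flow coordinates. This admits narrow doors, obstacles and stagnation points. By (H3), $V$ is a nonconstant harmonic function with bounded Neumann data. On a Lipschitz domain such functions are H\"older continuous up to the boundary \cite{Nit}.

\begin{thm}[Coexistence in the Potential Case]\label{thm:potential}
Let (H1)--(H3) hold with $u=\nabla V$, and let $\alpha=\beta<\frac12$. Assume $\sup_\Gamma V<\inf_\Sigma V$, and add a constant to $V$ so that these numbers are $-D$ and $D$. If $O=\{x\in\Omega:|V(x)|<D\}$ is connected, then as $\eps\to0$,
\[
\rho\to\alpha\one_{\{V<0\}}+(1-\alpha)\one_{\{V>0\}}\quad\text{in }L^1(\Omega),\qquad\eps\log\big(f(\alpha)-J\big)\to-(1-2\alpha)D .
\]
\end{thm}
\begin{proof}
{\bf A bound on $\Lambda$:} The function $w=(1+e^{-V/\nu})^{-1}$ satisfies $\nu\nabla w=f(w)u$. Subtract this relation in \eqref{eq:co} and test with $z/(z+s)$, where $z=(v-w)_+$. The volume terms add up to at least $-s\|u\|_{L^2}^2/(4\nu)$. Letting $s\to0$ gives $\int_{\Gamma\cap\{v>w\}}v\le\int_{\Sigma\cap\{v>w\}}(1-v)$. Hence
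\[
\Lambda\le\int_\Gamma w+\int_\Sigma(1-w)\le2me^{-D/\nu}.
\]

{\bf Limit $\nu\to0$:} Consider any $R\ge D$ and any sequence $\nu\to0$ along which $\Lambda\le2m\delta$, where now $\delta=e^{-R/\nu}$. Put
\[
p=\nu\log\frac{v+\delta}{1-v+\delta},\qquad g=\frac{(v+\delta)(1-v+\delta)}{1+2\delta}.
\]
Then $\nu\nabla v=g\nabla p$, $|p|\le R+o(1)$, $|g-f(v)|\le\delta$ and $g\ge\max\{\delta/2,\,e^{-|p|/\nu}/4\}$. Testing \eqref{eq:co} with the bounded function $p-V$ gives
\[
\int g|\nabla p-u|^2\le C\Lambda+\delta\int|u||\nabla p-u|,\qquad\text{hence}\qquad\int g|\nabla p-u|^2\le C\delta .
\]
So a subsequence of $p$ converges weakly in $H^1$ and a.e.\ to some $p_0$ with $|p_0|\le R$. Also $\one_{\{|p|<R-\tau\}}(\nabla p-u)\to0$ in $L^2$ for each $\tau>0$, and therefore
\begin{equation}\label{eq:p0}
\nabla p_0=\one_{\{|p_0|<R\}}\nabla V .
\end{equation}
On $\Gamma$ we have $v\le\delta/\nu$ outside a set of measure $2m\nu$, so $p_0=-R$ there. Likewise $p_0=R$ on $\Sigma$.

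{\bf Identification of $p_0$:} By \eqref{eq:p0}, $p_0$ is continuous in $\Omega$, and $p_0-V$ is locally constant where $|p_0|<R$. Suppose that $p_0$ takes two values in $(-R,R)$ on a connected open set $U\subset\Omega$. Then $U$ contains a path along which $p_0$ passes from one value to the other while $p_0-V$ is constant. So the oscillation of $p_0$ on $U$ is at most that of $V$. As $\Omega$ is Lipschitz, it follows that $p_0\in C(\ov\Omega)$.

The closure of $O$ meets $\ov\Gamma$. Indeed, let $x\in\ov\Gamma$ with $V(x)=-D$. After flattening the boundary near $x$ and reflecting evenly, $V$ is a weak subsolution of a uniformly elliptic equation in divergence form. Such a function has no interior local maximum unless it is locally constant \cite[Theorem 8.19]{GT}. So $x\in\ov O$. In the same way $\ov O$ meets $\ov\Sigma$.

Thus $p_0$ takes all values in $(-R,R)$ on $O$, and the oscillation bound gives $R=D$. This proves $\nu\log\Lambda\to-D$. On a path in $O$ as above, with end values $\pm(D-\tau)$, we have $|p_0-V|\le\tau$. Letting $\tau\to0$, we find a point of $\ov\Omega$ where $p_0=V=0$. Near it $p_0=V$, and by connectedness $p_0=V$ on $O$. Finally, applying (H3) to $p_0$ and to $V_D=\max\{-D,\min\{V,D\}\}$ shows
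\[
\int_{\{|p_0|<D\}}|u|^2=2Dm=\int_O|u|^2 .
\]
So $\nabla p_0=0$ a.e.\ outside $O$, and $p_0=V_D$. Since $\{V=0\}$ is a null set, $v\to\one_{\{V>0\}}$ in $L^1$.
\end{proof}

\section{Examples in Two Spatial Dimensions}\label{sec:examples}

We keep $\alpha=\beta<\frac12$.

\subsection{A Slanted Corridor}

Let $\Omega=\{0<x_2<1,\ 0<x_1-kx_2<1\}$ with $k\ge0$. Let $\Gamma$ and $\Sigma$ be its left and right sides, and $u=(\sqrt{1+k^2},0)$. For a curve $x_1=\xi(x_2)$, the inequality \eqref{eq:VI} says that $\xi$ minimizes $\int_0^1|\xi'|^2$ among graphs in $\ov\Omega$. For $k<1$, Theorem \ref{thm:channel} selects the vertical segment $x_1=(1+k)/2$. For $k\ge1$ the shock is the diagonal from $(1,0)$ to $(k,1)$, and $D=0$. So the constraints can be active, and the shock need not be orthogonal to the flow.

\subsection{A Stagnant Region}

Let $\Omega=(-2,2)^2$, again with $\Gamma$ and $\Sigma$ the left and right sides. Take $u=(\partial_2\Psi,-\partial_1\Psi)$ with $\Psi=x_2\zeta(|x|)$, where $\zeta$ is smooth, vanishes on $[0,\frac12]$ and equals $1$ on $[1,\infty)$. Uniqueness and \eqref{eq:sym} give $v(-x_1,x_2)=1-v(x_1,x_2)$. In the disc $|x|<\frac12$ the function $v$ is thus harmonic with $v(0)=\frac12$, and so is each of its limit points. Hence for smooth fields with trapped streamlines, densities strictly between $\alpha$ and $1-\alpha$ can persist on an open set.

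\subsection{A Flow Without a Limit}

\begin{thm}[Failure of Convergence]\label{thm:counter}
Let $\Omega=(-3,3)\times(-1,1)$, with $\Gamma$ and $\Sigma$ its left and right sides, and let $0<\alpha=\beta<\frac12$. There is a bounded field $u$, smooth outside a line segment and satisfying (H3) and (H4), for which $\rho$ does not converge as $\eps\to0$, even weakly.
\end{thm}
\begin{proof}
{\bf A class of channels:} Consider smooth functions $\Psi$ without critical points such that $\Psi(-x)=-\Psi(x)$ and $\Psi-x_2$ has compact support in $\{|x_1|<2,\ 0<|x_2|<\frac12\}$. The field $u=(\partial_2\Psi,-\partial_1\Psi)$ has no zeros. By the Poincar\'e--Bendixson theorem all its streamlines cross $\ov\Omega$, so $\Omega$ is a channel. Following the gradient lines of $\Psi$ from $x_2=0$ to $x_2=1$ defines a homeomorphism $\Phi$ of $(-2,2)$.

The gradient line through the origin meets each streamline once and orthogonally, so it solves \eqref{eq:VI}. It is invariant under $x\mapsto-x$, and $\dd(x,x')=\dd(-x',-x)$, so it satisfies \eqref{eq:balance}. By Theorem \ref{thm:channel},
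\begin{equation}\label{eq:mass}
\mathcal M_\eps(u):=\int_{\{x_2>1/2\}}v\ \to\ \frac{3-\Phi(0)}2\qquad(\eps\to0).
\end{equation}

{\bf Moving the shock:} Let $\Psi$ be in this class, let $a\in(-2,2)$, and let $r>0$ be so small that $\Psi=x_2$ for $|x_2|\le r$. Choose a smooth monotone $\xi$ on $[0,r]$ which equals $0$ near $0$ and $\Phi^{-1}(a)$ near $r$. For $0<x_2<r$ replace $\Psi$ by
\[
\tilde\Psi=x_2+\lambda(x_2)\,\zeta\big(x_1-\xi(x_2)\big),\qquad\lambda=\frac{\xi'}{1+\xi'^2},
\]
and use oddness for $-r<x_2<0$. Here $\zeta\in C_c^\infty(\RR)$ satisfies $\zeta(0)=0$, $\zeta'(0)=1$ and $|\zeta'|\le1$. Its support is taken so small that $|\lambda'\zeta|\le\frac12$ and the change is compactly supported in $|x_1|<2$. In the strip $0<x_2<r$ we then have
\[
(\xi',1)\cdot\nabla\tilde\Psi=1+\lambda'\zeta\ge\tfrac12,\qquad|\nabla\tilde\Psi|\le3 .
\]
So $\tilde\Psi$ belongs to the class. On the curve $x_1=\xi(x_2)$ its gradient is $(\xi',1)/(1+\xi'^2)$. This curve is therefore a gradient line, and $\tilde\Phi(0)=a$.

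{\bf Diagonal argument:} Start from $\Psi=x_2$ and repeat this step with $a=(-1)^k$ and widths $r_k\downarrow0$, obtaining fields $u_k$. Given $u_k$, use \eqref{eq:mass} to choose $\eps_k<1/k$ such that $\mathcal M_{\eps_k}(u_k)$ is within $\frac18$ of $(3-(-1)^k)/2$. By the continuity in Proposition \ref{prop:exist}, we can then take $r_{k+1}$ so small that $|\mathcal M_{\eps_k}(u)-\mathcal M_{\eps_k}(u_k)|<\frac18$ for every $u$ with (H3), $|u|\le3$ and $u=u_k$ for $|x_2|>r_{k+1}$.

The $u_k$ converge in $L^2$ to a field $u$ which has these properties for all $k$ and is smooth outside $[-2,2]\times\{0\}$. It equals $(1,0)$ for $|x_1|\ge2$, so (H4) holds. Finally, $\mathcal M_{\eps_k}(u)<\frac54$ for even $k$ and $\mathcal M_{\eps_k}(u)>\frac74$ for odd $k$.
\end{proof}

\section{Summary \& Outlook}

Off the coexistence line, the bulk density and the order of convergence are the same in every dimension and for every flow satisfying Assumption \ref{ass}. On that line the current still converges, but the density depends on the geometry. We determined its limit in all channels and for a class of potential flows, and showed that no limit need exist for bounded fields.

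One case is not settled. For Lipschitz or smooth fields outside the scope of Theorems \ref{thm:channel} and \ref{thm:potential}, in particular those with vortices, we do not know whether the density converges on the coexistence line. Theorem \ref{thm:shape} describes its limit points in each tube, and what is missing is the coupling of different tubes across the trapped streamlines. Compressible fields and several species are not treated here.

\end{document}
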